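\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\Sch}{\mathcal S}
\newcommand{\HH}{\mathfrak H}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rk}{rk}
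\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{Holomorphic bundles on very general noncommutative complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the category of holomorphic vector bundles on a very general noncommutative complex torus of dimension $g\ge 3$ whose noncommutativity parameter is a K\"ahler class of irrational volume $v$ on the dual complex torus $X$. This category is abelian, and it is equivalent to the tilt of the category of coherent sheaves on $X$ at the slope $-v$. This extends to higher dimensions the results of Polishchuk and Schwarz on noncommutative two-tori. The main step is a maximal rank theorem for the maps of projective modules associated with semistable sheaves on $X$.
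\end{abstract}

\maketitle

\centerline{\sc Introduction}

\medskip

Our aim is to describe holomorphic vector bundles on noncommutative complex tori of dimension $g\ge 3$. Let $V$ be a complex vector space of dimension $g$, let $\La\subset V$ be a lattice, and let $\theta$ be the imaginary part of a positive definite Hermitian form $h$ on $V$. The form $\theta$ defines the algebra $A_\theta$ of smooth functions on a noncommutative $2g$-torus. Linear functions on $V$ define commuting derivations of $A_\theta$, which play the role of the components of $\bar\partial$. We denote this noncommutative complex torus by $T$. A holomorphic bundle on $T$ is a finitely generated projective $A_\theta$-module with commuting liftings of these derivations (see section \ref{prelim-sec}). We write $\Vect(T)$ for the category of such bundles, $X$ for the ordinary torus $V/\La$, and $v$ for the volume of $X$ with respect to $h$.

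For $g=1$ and irrational $v$, Polishchuk and Schwarz \cite{PS} and Polishchuk \cite{P1} proved that $\Vect(T)$ is the heart of a $t$-structure on the derived category of an elliptic curve. In particular, $\Vect(T)$ is abelian, in sharp contrast with the commutative case. The theory of quasicoherent sheaves on $T$ and of their real-valued ranks in \cite{P2} is built on this fact. In higher dimensions a Fourier--Mukai equivalence between $D^b(X)$ and a derived category of $T$ is known from the work of Block \cite{Bl} and Antweiler--Block \cite{AB}. It does not say which objects of $D^b(X)$ correspond to bundles, or whether the cokernel of a morphism of bundles is a bundle. Recently Polishchuk \cite{P3} constructed the expected $t$-structures when $X$ is an abelian surface, and announced their comparison with bundles on noncommutative tori. He also conjectured that such $t$-structures exist on all abelian varieties. We work at the other extreme, where $X$ has no proper subvarieties of positive dimension.

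Our main result is Theorem \ref{main-thm}. Let $g\ge 3$, and fix $\La$ and $\theta$ such that $v$ is irrational and $\theta$ is not proportional to a rational form. The complex structures compatible with $\theta$ form a Siegel space. We prove that {\it for every complex structure outside a countable union of proper analytic subsets of this space, the category $\Vect(T)$ is abelian and is equivalent to the tilt of $\Coh(X)$ at the slope $-v$}. Here the slope of a sheaf $F$ is $\chi(F)/\rk F$, and the bundle corresponding to an object $G$ has rank $v\rk G+\chi(G)$. The same conclusion holds for almost every $X$ and every $h$ of irrational volume. As consequences, we determine which projective modules admit a holomorphic structure, and we extend the rank function of \cite{P2} to quasicoherent sheaves on $T$ (Corollaries \ref{K-cor} and \ref{qcoh-cor}).

The main step is analytic. By a theorem of Verbitsky \cite{V}, a torsion free sheaf on $X$ is the kernel of a map $u:H\to B$ from a homogeneous bundle to a sheaf of finite length. Such a map induces a map $u_h$ of projective $A_\theta$-modules, of ranks $v\rk H$ and $\len B$. We prove that $u_h$ is a split injection or a split surjection whenever $u$ is semistable and these two ranks are different (Theorem \ref{rank-thm}). For $H=\OO_X$ and $B=\OO_0$ this is a statement about sampling and interpolation on a lattice in the Fock space. That problem was solved for $g=1$ in \cite{L,SW}, and a sufficient condition for $g>1$ was given in \cite{LW}. We need the statement for all semistable maps of all ranks at once. In this generality it is false for $g=1$.

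To prove it we first construct, for given $\rk H$ and $\len B$, one abelian variety on which all semistable maps behave as required. We start with abelian surfaces, where we use tilt stability as Lahoz and Rojas \cite{LR} do for the cohomological rank functions of \cite{JP}. We then pass to dimension $g$ by means of a theta group. Ratner's theorem moves this example into the given Siegel space; this use of Ratner's theorem is borrowed from the work of Entov and Verbitsky \cite{EV} on symplectic packings. Finally, we show that von Neumann rank can drop only along analytic subsets, which gives the result for a very general complex structure. The method does not identify the exceptional set. In particular, we do not prove that the conclusion holds for every torus without intermediate Hodge classes.

In section \ref{facts-sec} we attach bundles on $T$ to homogeneous bundles and to finite length sheaves on $X$. Section \ref{rank-sec} contains the maximal rank theorem. In section \ref{cat-sec} we deduce the description of $\Vect(T)$.

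\section{Bundles on $T$ associated with sheaves on $X$}\label{facts-sec}

In this section we fix notation and describe the maps $u_h$ in terms of linear algebra. We then show in \ref{mono-sec} that a weak property of $u_{h'}$ implies a strong property of $u_h$ for suitable $h'$.

\subsection{Preliminaries}\label{prelim-sec}

The form $h$ is linear in the first variable, and $\theta=\operatorname{Im}h$. The number $v=v(h)$ is the covolume of $\La$, that is, the absolute value of the Pfaffian of $\theta$ on $\La$. We write $p:V\to X$ for the projection and set
$$\La^\perp=\{z\in V\mid \theta(z,\La)\subset\Z\}.$$
For fixed $\La$ and $\theta$, the complex structures on the real space $V$ for which $\theta$ is the imaginary part of a positive Hermitian form make up a Siegel space $\HH$. A {\it very general} point of $\HH$ is a point outside a countable union of proper closed analytic subsets.

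The algebra $A=A_\theta$ consists of the series $\sum_{\la\in\La}c_\la U_\la$ with rapidly decreasing coefficients, where
$$U_\la U_\mu=e^{-\pi i\theta(\la,\mu)}U_{\la+\mu}.$$
We use left modules. The rank of a finitely generated projective module is defined by the trace $\sum c_\la U_\la\mapsto c_0$. A matrix over $A$ which is invertible as an operator on $\ell^2(\La)^n$ is invertible over $A$ (see \cite{C}). We refer to this as spectral invariance.

A complex linear function $\xi\in V^*$ defines a derivation $\delta_\xi(U_\la)=-\xi(\la)U_\la$ of $A$. Let $D=A\otimes\C[V]$ be the algebra generated by $A$ and the polynomial ring $\C[V]$, with the relations $\xi a-a\xi=\delta_\xi(a)$.

\begin{defi}
A {\it holomorphic bundle} on $T$ is a $D$-module $P$ which is finitely generated and projective over $A$. The action of $\xi\in V^*$ on $P$ is denoted by $\nabla_\xi$. Morphisms in $\Vect(T)$ are the $D$-linear maps.
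\end{defi}

For $g=1$ this is the definition of \cite{P2}, up to passing from right to left modules.

\subsection{Spaces of sections}

For $\la\in V$ and a function $f$ on $V$ set
$$(U_\la f)(z)=j_\la(z)f(z+\la),\qquad j_\la(z)=e^{-\pi h(z,\la)-\pi h(\la,\la)/2}.$$
We write $U^h_\la$ when $h$ has to be specified. If $F$ is an $\OO_X$-module and $\la\in\La$, the same formula defines an operator on sections of $p^*F$. These operators and the multiplications by linear functions satisfy the relations of $D$.

Let $F$ be a vector bundle or a sheaf of finite length. Fix a bounded open set $\Delta\subset V$ with $p(\Delta)=X$. For a section $s$ of $p^*F$ let $\|s\|_\Delta$ be its supremum norm on $\Delta$, for a metric pulled back from $X$. If $F$ has finite length, we take instead any norm on the space of sections over $\Delta$. For $k=1,2,\infty$ let $\Ga^k_h(F)$ be the space of global sections $s$ of $p^*F$ such that the sequence $(\|U_\la s\|_\Delta)_{\la\in\La}$ is in $\ell^k$. Let $\Sch_h(F)$ be the space of sections for which this sequence is rapidly decreasing. These spaces and their topologies do not depend on the choices, and $\Sch_h(F)$ is a $D$-module.

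The space $\Ga^2_h(\OO_X)$ is the Fock space of entire functions that are square integrable with the weight $e^{-\pi h(z,z)}$. The Bargmann transform identifies it with $L^2(\R^g)$, and identifies $\Sch_h(\OO_X)$ with the Schwartz space. By \cite{Ri}, the $A$-module $\Sch_h(\OO_X)$ is finitely generated and projective of rank $v$. Its Hilbert completion $\Ga^2_h(\OO_X)$ has dimension $v$ over the von Neumann algebra generated by $A$.

\subsection{Semistable pairs}\label{pairs-sec}

A vector bundle on $X$ is {\it homogeneous} if it has a filtration with quotients in $\Pic^0(X)$. Let $M$ be a finite-dimensional $\C[V]$-module. We write $f(a)$ for the action on $M$ of a function $f$ holomorphic near $\Supp M$, so that $a$ is a commuting $g$-tuple of operators. Let $H_M$ be the bundle on $X$ whose sections are the holomorphic $M$-valued functions satisfying
$$e^{-\pi h(a,\la)}s(z+\la)=s(z),\qquad \la\in\La.$$
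If $M$ is one-dimensional, then $H_M$ is the point of $\Pic^0(X)=V/\La^\perp$ given by $\Supp M$. For any set $\Sigma$ of representatives of $V/\La^\perp$, the functor $M\mapsto H_M$ is an exact equivalence from modules supported in $\Sigma$ to homogeneous bundles (see \cite{Ma,Mo}).

Similarly, every sheaf of finite length has the form $B_N=p_*N$, where $N$ is a finite-dimensional $\C[V]$-module. We write $f(b)$ for the action of $f$ on $N$. We call $(M,N)$ {\it non-resonant} if $\Supp M$ maps injectively to $V/\La^\perp$ and $\Supp N$ maps injectively to $V/\La$.

By adjunction, $\Hom(H_M,B_N)=\Hom_\C(M,N)$. The tuples $a$ and $b$ act on this space by composition on the two sides, and for a holomorphic function $f$ on $V$ we set
$$f*u=f(a+b)u.$$
For submodules $M_1\subset M$ and $N_1\subset N$, the set of $u$ with $u(M_1)\subset N_1$ is stable under all the operators $f*$.

\begin{lem}\label{formula-lem}
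There are isomorphisms of $A$-modules $\Sch_h(H_M)\simeq\Sch_h(\OO_X)\otimes M$ and $\Sch_h(B_N)\simeq A\otimes N$, and similar isomorphisms for $\Ga^2_h$. Under them, the map $u_h$ induced by $u:H_M\to B_N$ is given by
\begin{equation}\label{uh-eq}
u_h(f\otimes x)=\sum_{\la\in\La}U_\la^{-1}\otimes\bigl((U_\la f)*u\bigr)(x).
\end{equation}
\end{lem}

\begin{proof}
The map $f\otimes x\mapsto f(z+a)x$ is an automorphism of $\OO(V)\otimes M$. It transforms $U_\la\otimes 1$ into the operator $U_\la$ on sections of $p^*H_M$. By the Cauchy inequalities, this map and its inverse preserve our growth conditions. The sheaf $p^*B_N$ is the direct sum of the translates of $N$, and the coordinates of a section $s$ are the components of $U_\la s$ in $N$. Finally, $u$ sends the section $f(z+a)x$ to a section whose component in $N$ is $(f*u)(x)$.
\end{proof}

\begin{defi}
A {\it pair of type} $(r,\ell)$, where $r,\ell\ge 1$, is a morphism $u:H\to B$ from a homogeneous bundle of rank $r$ to a sheaf of length $\ell$. It is {\it semistable} if $\len u(H_1)\ge \frac{\ell}{r}\rk H_1$ for every homogeneous subbundle $H_1\subset H$.
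\end{defi}

A semistable pair is surjective. If $(M,N)$ is non-resonant, then $u:H_M\to B_N$ is semistable if and only if
\begin{equation}\label{king-eq}
\dim N_1\ge\tfrac{\ell}{r}\dim M_1\quad\text{for all submodules with }u(M_1)\subset N_1.
\end{equation}
Semistable pairs of every type exist. For example, take $r$ distinct line bundles, $\ell$ distinct points, and a matrix $u$ with no zero entries.

We denote by $\rho(u,h)$ the von Neumann dimension of the closure of the image of $u_h:\Ga_h^2(H)\to\Ga^2_h(B)$. It is at most $\min(rv,\ell)$. It equals $rv$ exactly when this operator is injective, and it equals $\ell$ exactly when the operator has dense image.

\subsection{Changing the Hermitian form}\label{mono-sec}

We write $h'>h$ if $k=h'-h$ is positive definite. In this case $U^{h'}_\la=e^{-\pi k(z,\la)-\pi k(\la,\la)/2}U^h_\la$, so there are $C,c>0$ such that
\begin{equation}\label{gauss-eq}
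\|U^{h'}_\la s\|_\Delta\le Ce^{-c|\la|^2}\|U^h_\la s\|_\Delta .
\end{equation}
The proof of part (i) below is a variant of Beurling's method of weak limits.

\begin{lem}\label{mono-lem}
Let $u:H\to B$ be a pair.

(i) If $u_{h'}$ is injective on $\Ga^2_{h'}(H)$ for some $h'>h$, then $u_h:\Sch_h(H)\to\Sch_h(B)$ is a split injection of $A$-modules.

(ii) If $u_{h'}:\Ga^2_{h'}(H)\to\Ga^2_{h'}(B)$ has dense image for some positive $h'<h$, then $u_h:\Sch_h(H)\to\Sch_h(B)$ is a split surjection.
\end{lem}

\begin{proof}
(i) Choose $h_1$ with $h<h_1<h'$. By \eqref{gauss-eq} we have $\Ga^\infty_{h_1}(H)\subset\Ga^2_{h'}(H)$, so $u$ is injective on $\Ga^\infty_{h_1}(H)$. We claim that it is bounded below on this space. Otherwise there are sections $s_n$ of norm $1$ with $u(s_n)\to 0$. After applying suitable operators $U^{h_1}_\la$ we may assume that $\|s_n\|_\Delta\ge 1/2$. By Montel's theorem a subsequence converges locally uniformly. Its limit is a nonzero element of $\Ga^\infty_{h_1}(H)$ killed by $u$, a contradiction.

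The claim and \eqref{gauss-eq} give, for $s\in\Ga^2_h(H)$,
$$\|s\|_\Delta\le C\sum_{\la}e^{-c|\la|^2}\|U^h_\la u(s)\|_\Delta .$$
Apply this to all $U^h_\mu s$ and use Young's inequality. We find that $u_h$ is bounded below on $\Ga^2_h(H)$. By spectral invariance, $u_h^*u_h$ is an automorphism of $\Sch_h(H)$. Hence $u_h$ has a left inverse.

(ii) Write $B=B_N$. A basis $e_1,\dots,e_\ell$ of $N$ is an $A$-basis of $\Sch_h(B)$. Choose $s_i\in\Ga^2_{h'}(H)$ such that $u(s_i)-e_i$ is small in $\Ga^2_{h'}(B)$. By \eqref{gauss-eq}, $s_i$ lies in $\Sch_h(H)$ and $u(s_i)-e_i$ is small in $\Ga^1_h(B)$. Let $\sigma$ be the $A$-linear map with $\sigma(e_i)=s_i$. The matrix $u_h\sigma$ is close to the identity in the $\ell^1$-norm, so it is invertible over $A$.
\end{proof}

\section{The maximal rank property}\label{rank-sec}

\subsection{Formulation}

\begin{defi}
We say that $(X,h)$ has the {\it maximal rank property} if for every semistable pair $u:H\to B$, of any type $(r,\ell)$, the map $u_h:\Sch_h(H)\to\Sch_h(B)$ is a split injection when $rv<\ell$ and a split surjection when $rv>\ell$.
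\end{defi}

\begin{thm}\label{rank-thm}
Let $g\ge 2$.

(i) If $\theta$ is not proportional to a form that is rational on $\La$, then the maximal rank property holds at a very general point of $\HH$.

(ii) For almost every lattice $\La\subset\C^g$, the maximal rank property holds for all positive definite $h$.
\end{thm}

\begin{rem}
For $g=1$ the property can fail. Let $L_1,L_2$ be line bundles of degrees $-1,-2$ on an elliptic curve. A general map from $L_1\oplus L_2$ to a sum $H$ of two distinct line bundles of degree zero is injective. The projection of $H$ to its cokernel is a semistable pair of type $(2,3)$. But $u_h$ kills $\Sch_h(L_1)$, which is nonzero for $1<v<3/2$.
\end{rem}

Let $\rho_{r,\ell}(X,h)$ be the infimum of $\rho(u,h)$ over all semistable pairs of type $(r,\ell)$. In sections \ref{surf-sec} and \ref{ex-sec} we find a torus for which this number equals $\min(rv,\ell)$. In section \ref{fam-sec} we study how it varies with the torus.

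\subsection{Abelian surfaces of large degree}\label{surf-sec}

Let $S$ be an abelian surface with $\NS(S)=\Z L$, where $L$ is ample and $L^2=2d$. Set $\eta=L/\sqrt d$, so that $\eta^2=2$. We write the Chern character of an object as $(n,c\eta,\chi)$. Note that $c\in\sqrt d\,\Z$. For $\alpha>0$ and $x\in\R$, tilt stability is defined on the tilt $\mathcal A_x$ of $\Coh(S)$ at $c/n=-x$ by the slope
$$\nu_{\alpha,x}=\frac{\chi+2xc+(x^2-\alpha^2)n}{c+xn}.$$
The denominator is nonnegative on $\mathcal A_x$. We use the following standard facts (see \cite[Prop.~14.2]{Br}, \cite[sec.~6]{MS} and \cite[Cor.~3.11]{BMS}).

(a) A Gieseker semistable torsion free sheaf $F$ with $c+xn>0$ is $\nu_{\alpha,x}$-semistable for $\alpha\gg 0$.

(b) The numerical walls for $F$ in this region are nested semicircles. Suppose $F$ is unstable at a point of such a semicircle $C$. Then there are a numerical wall $C'$ enclosing $C$ and an exact triangle $F_1\to F\to F_2$ with the following properties. At every point of $C'$ both $F_i$ lie in $\mathcal A_x$ and have the same slope as $F$, and $\ch F_1$ is not proportional to $\ch F$.

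(c) A $\mu$-stable vector bundle $E$ with $c^2=n\chi$ is $\nu_{\alpha,x}$-stable for all $\alpha$ if $c+xn>0$. If $c+xn<0$, the same is true of $E[1]$.

\begin{lem}\label{surf-lem}
Fix $r,\ell\ge 1$ and $t>0$ with $t^2\ne\ell/r$. For all sufficiently large $d$ the following holds. Let $F$ be the kernel of a semistable pair of type $(r,\ell)$ on $S$, and let $E$ be a $\mu$-stable bundle with $\ch E=\rk E\cdot e^{t\eta}$. Then $H^0(F\otimes E)=0$ if $t^2<\ell/r$, and $H^1(F\otimes E)=0$ if $t^2>\ell/r$.
\end{lem}

\begin{proof}
Set $s=\ell/r$, and let $u:H\to B$ be the pair. The bundle $H$ is $\mu$-semistable of degree zero. We claim that a saturated subsheaf $H_1\subset H$ of degree zero is homogeneous. Choose $L_1\subset H$ in $\Pic^0(S)$ such that $H/L_1$ is homogeneous, and argue by induction on the rank. If $L_1\cap H_1\ne 0$, then $L_1\subset H_1$, and we pass to $H/L_1$. Otherwise $H_1$ embeds into $H/L_1$. There it coincides with its saturation, since both are locally free of degree zero. This proves the claim. For such $H_1$ we have $\chi(F\cap H_1)=-\len u(H_1)\le -s\rk H_1$. Hence $F$ is Gieseker semistable.

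We have $\ch F=(r,0,-\ell)$. The numerical walls for $F$ in the region $x>0$ are the semicircles whose endpoints $x_1,x_2$ satisfy $x_1x_2=s$. A direct computation gives
\begin{equation}\label{wall-eq}
\nu_{\alpha,x}(E^\vee)-\nu_{\alpha,x}(F)=-\,\frac{t\,\bigl(\alpha^2+(x-t)(x-s/t)\bigr)}{x(x-t)}.
\end{equation}
Fix a numerical wall $C$ with endpoints $x_1<x_2$ lying strictly between $t$ and $s/t$. We take $d$ so large that $\sqrt d\,(1/x_1-1/x_2)>r$.

Suppose $F$ is unstable at a point of $C$. Let $(n,c\eta,\chi)$ be the class of the object $F_1$ from (b). For all $x\in(x_1,x_2)$ we have $0\le c+xn\le xr$, that is, $0\le c/x+n\le r$. Therefore $|c|(1/x_1-1/x_2)\le r$, which forces $c=0$. The equality of slopes now gives $\chi=-sn$, contradicting (b). So $F$ is semistable along $C$.

On $C$ the expression \eqref{wall-eq} has the sign of $x-t$. If $t^2<s$, then $x>t$ on $C$. So $E^\vee$ is stable there and has larger slope than $F$, whence $\Hom(E^\vee,F)=0$. If $t^2>s$, then $x<t$ on $C$. So $E^\vee[1]$ is stable and has smaller slope than $F$, whence $\Ext^1(F,E^\vee)=0$. By Serre duality this means $H^1(F\otimes E)=0$.
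\end{proof}

\subsection{An example in every dimension}\label{ex-sec}

\begin{lem}\label{zak-lem}
Assume that $\theta$ is integral on a sublattice $\La_0\subset\La$ of finite index, and let $q_0:X_0=V/\La_0\to X$ be the projection. Let $u:H\to B$ be a pair. Suppose that
$$H^0(X_0,q_0^*H\otimes \mathcal L)\to H^0(X_0,q_0^*B\otimes \mathcal L)$$
is injective (resp., surjective) for every line bundle $\mathcal L$ with Hermitian form $h$. Then $\rho(u,h)=rv$ (resp., $\rho(u,h)=\ell$).
\end{lem}

\begin{proof}
Such line bundles correspond to semicharacters $\epsilon$ of $\La_0$, and their sections are the solutions of $U_\la s=\epsilon(\la)s$. The Fourier expansion $s\mapsto\sum_{\la\in\La_0}\epsilon(\la)^{-1}U_\la s$ identifies $\Ga^2_h(H)$ with the space of square integrable sections of the vector bundle with fibers $H^0(X_0,q_0^*H\otimes\mathcal L)$ over the torus of all such $\mathcal L$. The same holds for $B$, and $u_h$ acts fiberwise.
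\end{proof}

\begin{prop}\label{ex-prop}
Let $g\ge 2$, let $r,\ell\ge 1$, and let $v\ne\ell/r$ be a positive rational number. There exists $(X,h)$ of dimension $g$ and volume $v$ with $\rho_{r,\ell}(X,h)=\min(rv,\ell)$.
\end{prop}

\begin{proof}
Set $s=\ell/r$.

\medskip\noindent
{\bf Step 1}. {\it Construction of $X$.}
Let $Y=V_Y/\La_Y$ be a product of $g-2$ elliptic curves. Give it a product polarization $h_Y$ whose degrees on the factors are pairwise coprime and larger than $r\ell(r+\ell)$. Let $m$ be the product of these degrees. (If $g=2$, then $Y=0$ and $m=1$.) For every line bundle $L_Y$ in this class, the space $\Theta=H^0(Y,L_Y)$ has dimension $m$. It surjects onto the jets of order $<r+\ell$ at any set of at most $r\ell$ points. The operators $U_\kappa$, $\kappa\in\La_Y^\perp$, act irreducibly on $\Theta$. The group $K=\La_Y^\perp/\La_Y$ is isomorphic to $(\Z/m)^2$.

Put $t=\sqrt{mv}$. Choose a surface $S=V_S/\La_S$ for which Lemma \ref{surf-lem} holds with the type $(mr,m^2\ell)$ and this $t$, and such that $t/\sqrt d$ is rational. Then $h_S=t\eta$ is a rational class of volume $mv$. Choose an embedding $\iota:K\to S$ and set
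$$V=V_Y\oplus V_S,\qquad h=h_Y\oplus h_S,$$
$$\La=\{(\kappa,\mu)\in\La_Y^\perp\times V_S\mid \iota(\kappa)=\mu \bmod\La_S\}.$$
Then $X=V/\La$ has volume $m\cdot mv/m^2=v$. Let $q:Y\times S\to X$ be the isogeny, of degree $m^2$. We have $\La\cap V_Y=\La_Y$ and $\La\cap V_S=\La_S$. Consequently $\La^\perp$ projects onto $\La_S^\perp\subset V_S$. It also contains $\La_Y$.

Let $u:H\to B$ be a semistable pair of type $(r,\ell)$ on $X$. For any $L_Y$ as above, tensor $q^*u$ with $L_Y$ and push it forward to $S$. We get a morphism $u':H'\to B'$. We are going to show that it is a semistable pair of type $(mr,m^2\ell)$.

\medskip\noindent
{\bf Step 2}. {\it Reduction to linear algebra.}
Write $H=H_M$ and $B=B_N$ with $(M,N)$ non-resonant. We choose the representatives first in $V_S$ and then along $V_Y$. In this way we can arrange that the $V_S$-components of points of $\Supp M$ are either equal or distinct modulo $\La_S^\perp$. Likewise, those of $\Supp N$ are either equal or distinct modulo the projection of $\La$.

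Write $a=(a_Y,a_S)$ and $b=(b_Y,b_S)$, and let $(y,w)$ be coordinates on $V_Y\oplus V_S$. As in Lemma \ref{formula-lem}, the local sections of $H'$ are the sums of functions $\vartheta(y+a_Y)\phi(w)$, where $\vartheta\in\Theta$ and $\phi$ takes values in $M$. Thus $H'$ is the homogeneous bundle on $S$ attached to the $\C[V_S]$-module $\Theta\otimes M$. Its homogeneous subbundles correspond to the $\C[V_S]$-submodules of $\Theta\otimes M$.

The function $\delta(H'_1)=ms\rk H'_1-\len u'(H'_1)$ on homogeneous subbundles satisfies
$$\delta(H'_1+H'_2)+\delta(H'_1\cap H'_2)\ge\delta(H'_1)+\delta(H'_2).$$
Hence there is a largest subbundle $H'_1$ at which $\delta$ attains its maximum. We have to show that $\delta(H'_1)\le 0$.

For $(\kappa,\mu)\in\La$, combine the descent data of $q^*H$ and $q^*B$ with the operator $U_\kappa$ on $L_Y$. This gives an isomorphism between $u'$ and its translate by $\mu$. On the above sections it acts by
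$$\vartheta(y+a_Y)\phi(w)\mapsto (U_\kappa\vartheta)(y+a_Y)\,e^{-\pi h_S(a_S,\mu)}\phi(w+\mu).$$
The subbundle $H'_1$ is invariant under these isomorphisms. So the corresponding submodule is invariant under all $U_\kappa\otimes 1$. By irreducibility it equals $\Theta\otimes M_1$ for an $a_S$-invariant subspace $M_1\subset M$.

Let $\Sigma_S$ be the image of $\Supp N$ in $S$. The support of $B'$ is the disjoint union of the $m^2$ translates of $\Sigma_S$ by $\iota(K)$, and the part of $B'$ supported on $\Sigma_S$ is $N$. For an $a_S$-invariant subspace $M_0\subset M$, let $N(M_0)$ be the smallest $b_S$-invariant subspace containing $(\vartheta*u)(M_0)$ for all $\vartheta\in\Theta$. This is the part over $\Sigma_S$ of the image of the subbundle attached to $\Theta\otimes M_0$. By symmetry, the value of $\delta$ on this subbundle is
$$m^2\bigl(s\dim M_0-\dim N(M_0)\bigr).$$
Therefore $M_1$ is the largest $a_S$-invariant subspace maximizing $s\dim M_0-\dim N(M_0)$.

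\medskip\noindent
{\bf Step 3}. {\it The pair $u'$ is semistable.}
Let $\psi:Y\to\C^*$ be any homomorphism of abstract groups, and let $\xi\in V_Y^*$. Let $\gamma_M$ be the automorphism of $M$ that acts on the summand supported at $(y,w)$ by $\psi(y)e^{\xi(a_Y)-\xi(y)}$. Define $\gamma_N$ in the same way.

Let $\Sigma_Y\subset Y$ be the image of $\Supp M+\Supp N$. It has at most $r\ell$ points, and $\vartheta*u$ depends only on the jets of order $<r+\ell$ of the section $\vartheta$ at $\Sigma_Y$. Let $\varphi$ be the germ of a function along $\Sigma_Y$ which equals $\psi(y_0)e^{\xi(y-y_0)}$ near each $y_0\in\Sigma_Y$. Then
$$\gamma_N\,(\vartheta*u)\,\gamma_M=(\varphi\vartheta)*u.$$
The jets of $\varphi\vartheta$ are those of another element of $\Theta$. It follows that $\gamma_N(\Theta*u)\gamma_M=\Theta*u$, and so $N(\gamma_MM_0)=\gamma_N^{-1}N(M_0)$. By the characterization of $M_1$, it is invariant under all $\gamma_M$. Hence $N_1=N(M_1)$ is invariant under all $\gamma_N$.

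Since $\La_Y\subset\La\cap\La^\perp$, distinct points of $\Supp M$ have distinct images in $Y\times V_S$, and so do distinct points of $\Supp N$. Thus the operators $a_S$ and $\gamma_M$ generate the whole action of $\C[V]$ on $M$, and similarly for $N$. So $M_1$ and $N_1$ are $\C[V]$-submodules. Choose $\vartheta$ which vanishes nowhere on $\Sigma_Y$. Then $u=\vartheta^{-1}*(\vartheta*u)$ maps $M_1$ into $N_1$. By \eqref{king-eq} we get $\dim N_1\ge s\dim M_1$, that is, $\delta(H'_1)\le 0$.

\medskip\noindent
{\bf Step 4}. {\it Conclusion.}
Choose an isogeny $f:S_0\to S$ on which $h_S$ becomes integral, and apply Lemma \ref{zak-lem} to $X_0=Y\times S_0$. Every line bundle on $X_0$ with form $h$ is a product $L_Y\boxtimes L_0$. The map to be examined is
$$H^0(S,H'\otimes E)\to H^0(S,B'\otimes E),\qquad E=f_*L_0.$$
The bundle $E$ has a projectively flat Hermitian metric with curvature $h_S$. So it is a direct sum of $\mu$-stable bundles whose Chern characters are proportional to $e^{t\eta}$. Since $t^2=mv$ and the ratio for $u'$ is $ms$, Lemma \ref{surf-lem} shows that our map is injective if $v<s$ and surjective if $v>s$.
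\end{proof}

\subsection{Von Neumann rank in families}\label{fam-sec}

\begin{lem}\label{siu-lem}
Let $x\mapsto\Pi(x)$ be a holomorphic map from a connected complex manifold to the space of morphisms between two finitely generated Hilbert modules over a finite von Neumann algebra with a faithful normal trace. For every $c$, the set $Z_c$ of points where the von Neumann rank of $\Pi(x)$ is at most $c$ is a closed analytic subset.
\end{lem}

\begin{proof}
An intersection of closed analytic subsets is analytic. So it suffices to find, for each $x_0\notin Z_c$, a closed analytic subset containing $Z_c$ but not $x_0$.

Let $e$ be the spectral projection of $\Pi(x_0)^*\Pi(x_0)$ for an interval $[\varepsilon,\infty)$, where $\varepsilon>0$ is so small that $c'=\tr e>c$. Then $G(x)=e\,\Pi(x_0)^*\Pi(x)e$ is a holomorphic function with values in the finite von Neumann algebra of endomorphisms of the range of $e$, and $G(x_0)$ is invertible. Let $\varphi(x)=\tr\log|G(x)|$ be the logarithm of its Fuglede--Kadison determinant. This function is plurisubharmonic (see \cite{Bro}). Indeed, it is the decreasing limit as $\sigma\to0$ of the functions $\frac12\tr\log(G^*G+\sigma)$, whose Levi form along a line is
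$$\tfrac{\sigma}{2}\tr\bigl((G^*G+\sigma)^{-1}(G')^*(GG^*+\sigma)^{-1}G'\bigr)\ge 0.$$
Also, $\varphi$ is bounded near $x_0$.

Let $x\in Z_c$. The projection $e_1$ onto the kernel of $G(x)$ has trace at least $c'-c$, and $\|G(y)e_1\|=O(|y-x|)$. So $G(y)=G_1(y)(e-e_1+|y-x|e_1)$ with $G_1$ bounded near $x$. By multiplicativity of the determinant,
$$\varphi(y)\le(c'-c)\log|y-x|+O(1).$$
Thus $Z_c$ is contained in the set where the Lelong number of $\varphi$ is at least $c'-c$. This set does not contain $x_0$, and it is closed analytic by Siu's theorem \cite{Si}.
\end{proof}

To apply this lemma we need a model in which the Hilbert modules do not depend on the complex structure. Identify $V$ with $\R^g\times\R^g$ so that $\theta((x,y),(x',y'))=x\cdot y'-y\cdot x'$. A point of $\HH$ is then a symmetric matrix $\Om$ with $\operatorname{Im}\Om>0$. The corresponding complex coordinate is $z=\Om x+y$, and $h(z,z')=z^T(\operatorname{Im}\Om)^{-1}\bar z'$. Set $\beta(z)=\frac\pi2z^T(\operatorname{Im}\Om)^{-1}z$. The Bargmann transform
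$$\phi\mapsto e^{\beta(z)}\int_{\R^g}\phi(t)e^{\pi it^T\Om t+2\pi it\cdot z}dt$$
is an isomorphism of $L^2(\R^g)$ with the Fock space. Under it $U_{(x,y)}$ corresponds to the operator $\phi(t)\mapsto e^{2\pi it\cdot y-\pi ix\cdot y}\phi(t-x)$, which is independent of $\Om$.

Put $w=e^{\beta}*u$. By \eqref{uh-eq}, the map $u_h$ becomes the operator
\begin{equation}\label{window-eq}
\Pi:L^2(\R^g)\otimes\C^r\to\ell^2(\La)\otimes\C^\ell,\qquad
\phi\mapsto\Bigl(\int\varkappa(t)(U_\la\phi)(t)\,dt\Bigr)_{\la\in\La},
\end{equation}
where
$$\varkappa(t)=e^{\pi it^T\Om t}\,e^{2\pi it\cdot b}\,w\,e^{2\pi it\cdot a}.$$
Since $e^\beta$ is invertible, condition \eqref{king-eq} holds for $u$ if and only if it holds for $w$.

Formula \eqref{window-eq} makes sense for arbitrary tuples of matrices $a,b$ and an arbitrary matrix $w$. The function $\varkappa$ depends holomorphically on $(\Om,a,b,w)$ as an element of the Schwartz space. Hence, for fixed $\La$, the operator $\Pi$ is a holomorphic function of $(\Om,a,b,w)$.

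\begin{prop}\label{fam-prop}
(i) The function $\rho_{r,\ell}$ is lower semicontinuous in $(\La,\Om)$.

(ii) For fixed $\La$ and $c$, the set $\{\Om\in\HH\mid\rho_{r,\ell}\le c\}$ is closed analytic.
\end{prop}

\begin{proof}
We regard $\La$ as equipped with a basis, and give $\La^\perp$ the dual basis. Let $\mathcal R$ be the space of all $(\La,\Om,a,b,w)$ such that $a$ and $b$ are commuting tuples, the corresponding modules are non-resonant, and $w$ satisfies \eqref{king-eq}. The last two conditions are open, so $\mathcal R$ is locally compact. Each point of $\mathcal R$ gives a semistable pair.

The rank of $\Pi$ is lower semicontinuous on $\mathcal R$. Indeed, $\Pi\Pi^*$ is a matrix over $A$ whose coefficients are the values on $\La$ of a Schwartz function depending continuously on $\varkappa$. Hence its norm is locally bounded and the traces of its powers are continuous. So its spectral measure is weakly continuous, and the mass of this measure at $0$ is upper semicontinuous.

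We claim that {\it for every compact set $K$ of pairs $(\La,\Om)$ there is a compact subset of $\mathcal R$ containing a representative of every semistable pair of type $(r,\ell)$ over $K$.}

Any $\ell$ points of $\R/\Z$ lift to a subinterval of $[0,2]$ of length $1-1/\ell$. So we can choose $N$ such that, in the basis of $\La$, all coordinates of points of $\Supp N$ lie in $[0,2]$, and corresponding coordinates of any two points differ by at most $1-1/\ell$. We choose $M$ in the same way, using $\La^\perp$ and $1-1/r$. These conditions are closed and imply non-resonance. Let $\mathcal R_0$ be the set of commuting data over $K$ that satisfy these conditions and the equations
$$\sum_j[b_j,b_j^*]+ww^*=r\cdot\mathrm{id},\qquad\sum_j[a_j,a_j^*]-w^*w=-\ell\cdot\mathrm{id}.$$
By King's theorem \cite[sec.~6]{K}, solutions of these equations satisfy \eqref{king-eq}, and the closure of every $\GL_r\times\GL_\ell$-orbit satisfying \eqref{king-eq} contains a solution. In particular $\mathcal R_0\subset\mathcal R$.

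The set $\mathcal R_0$ is compact. Indeed, taking traces gives $\|w\|^2=r\ell$, so $\sum[a_j,a_j^*]$ is bounded. If $a$ were unbounded, a limit of $a/\|a\|$ would be a nonzero commuting nilpotent tuple with $\sum[a_j,a_j^*]=0$. Taking the trace of this identity over the common kernel of the $a_j$ shows that its orthogonal complement is invariant. By nilpotency this complement is zero, a contradiction. The same applies to $b$. Now every compact neighborhood of $\mathcal R_0$ in $\mathcal R$ meets all the orbits in question. This proves the claim.

The claim and the semicontinuity of the rank show that the infimum defining $\rho_{r,\ell}$ is attained, and they imply (i).

For (ii), fix $\La$, and let $\mathcal Z\subset\mathcal R$ be the set of points with this lattice at which the rank is at most $c$. By Lemma \ref{siu-lem} it is a complex space. The set in (ii) is the image of the projection $f:\mathcal Z\to\HH$. By the claim, for every compact $K\subset\HH$ there is a compact $K'\subset\mathcal Z$ with $f(K')=f(\mathcal Z)\cap K$. In other words, $f$ is semi-proper. By Kuhlmann's extension \cite{Ku} of Remmert's theorem, the image of a semi-proper holomorphic map is a closed analytic subset.
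\end{proof}

\subsection{Proof of the maximal rank theorem}

The following lemma is known; the argument is that of \cite{EV}.

\begin{lem}\label{ratner-lem}
Let $g\ge 2$, and assume that $\theta$ is not proportional to a form that is rational on $\La$. Then the orbit of $\La$ under $\Sp(\theta)$ is dense in the space of lattices of covolume $v$.
\end{lem}

\begin{proof}
The group $\Sp(\theta)$ is generated by unipotent subgroups. By Ratner's theorem \cite{Ra}, the closure of the orbit is the orbit of a closed connected group $G$, with $\Sp(\theta)\subset G\subset\SL_{2g}(\R)$, in which the stabilizer of $\La$ is a lattice. Since $\mathfrak{sl}_{2g}/\mathfrak{sp}_{2g}$ is irreducible, $G$ is either $\Sp(\theta)$ or $\SL_{2g}(\R)$. In the first case, by the Borel density theorem, $\R\theta$ is the space of all alternating forms invariant under this stabilizer. Then $\R\theta$ is defined over $\Q$, contrary to the assumption.
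\end{proof}

\noindent{\it Proof of Theorem \ref{rank-thm}.}
Call $(X,h)$ {\it good} if
$$\rho_{r,\ell}(X,th)=\min(rt^gv,\ell)$$
for all $r,\ell$ and all $t>0$ such that $t^gv$ is rational and different from $\ell/r$. These are countably many conditions. If $(X,h)$ is good, then by Lemma \ref{mono-lem} every $(X,th)$ has the maximal rank property.

(i) We show that a very general point of $\HH$ is good. Fix $r,\ell,t$ as above. After replacing $\theta$ by $t\theta$, we may assume that $t=1$. Let $c<\min(rv,\ell)$. By Proposition \ref{fam-prop}(ii) it suffices to show that $\rho_{r,\ell}\le c$ cannot hold on all of $\HH$.

Suppose it does. Fix $\Om_0\in\HH$. For $\sigma\in\Sp(\theta)$, the Hermitian lattice $(\sigma\La,\Om_0)$ is isomorphic to $(\La,\sigma^{-1}\Om_0)$. Hence $\rho_{r,\ell}\le c$ at all points $(\sigma\La,\Om_0)$. By Lemma \ref{ratner-lem} and Proposition \ref{fam-prop}(i), the same inequality holds for every lattice of covolume $v$. This contradicts Proposition \ref{ex-prop}.

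(ii) Equip $\C^g$ with the standard form $h_0$. By Proposition \ref{fam-prop}(i), the set of good lattices is measurable. Almost every lattice satisfies the assumption of (i), and then almost every point of its $\Sp(\theta)$-orbit is good. By Fubini's theorem almost every lattice is good. Apply Fubini's theorem again, now to the action of $\GL_g(\C)$. We find that for almost every $\La$ the pair $(X,h')$ is good for almost every $h'$.

Fix such a lattice, any $h$, and a type $(r,\ell)$ with $rv(h)<\ell$. We can choose a good $h'>h$ with $rv(h')<\ell$, and rescale it slightly so that $v(h')$ is rational. Then Lemma \ref{mono-lem}(i) applies to every semistable pair of this type. If $rv(h)>\ell$, we choose $h'<h$ and use Lemma \ref{mono-lem}(ii).
\qed

\section{The category of holomorphic bundles}\label{cat-sec}

\subsection{Coherent sheaves on a generic torus}\label{gen-sec}

The torus $X$ is called {\it generic} if it has no nonzero rational classes of type $(k,k)$ for $0<k<g$.

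\begin{lem}\label{generic-lem}
If $\theta$ is not proportional to a rational form, then $X$ is generic at a very general point of $\HH$. Hence almost every lattice gives a generic torus.
\end{lem}

\begin{proof}
Let $\gamma\ne 0$ be a rational class of degree $2k$, where $0<k<g$. The locus where it has type $(k,k)$ is closed analytic in $\HH$. Suppose this locus is all of $\HH$. Then $\gamma$ is annihilated by all compatible complex structures, which span $\mathfrak{sp}(\theta)$. The annihilator of $\gamma$ in $\mathfrak{sl}_{2g}$ is a proper rational subalgebra, so it equals $\mathfrak{sp}(\theta)$. Then the line $\R\theta$ of invariant $2$-forms is rational, a contradiction. The last assertion follows by Fubini's theorem.
\end{proof}

Let $X$ be generic of dimension $g\ge 3$. Its proper subvarieties are finite, so torsion sheaves have finite length. Every reflexive sheaf on $X$ is a homogeneous bundle (see \cite{V} and \cite[Prop.~2.5]{Me}). Thus a torsion free sheaf $F$ is the kernel of the map from the homogeneous bundle $H=F^{\vee\vee}$ to the finite length sheaf $B=H/F$, and $\chi(F)=-\len B\le 0$.

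Define the slope of $F$ to be $\chi(F)/\rk F$. Since $\chi$ is an integer bounded above on subsheaves, Harder--Narasimhan filtrations exist, by the same argument as on a curve. If $F$ is semistable and $B\ne 0$, then the pair $u:H\to B$ is semistable. This is because $\chi(F\cap H_1)=-\len u(H_1)$ for a homogeneous subbundle $H_1$.

Let $D^b(X)$ be the bounded derived category of $\OO_X$-modules with coherent cohomology, and let $v$ be irrational. Consider the following torsion pair in $\Coh(X)$. Its torsion class is generated under extensions by the sheaves of finite length and the semistable sheaves of slope $>-v$. Its torsion free class is generated by the semistable sheaves of slope $<-v$. Let $\CC^v\subset D^b(X)$ be the tilted heart (see \cite{HRS}). It is the heart of a bounded $t$-structure, and the additive function
$$\rk_v(G)=v\rk G+\chi(G)$$
is positive on its nonzero objects.

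\subsection{Fourier--Mukai functors}

In this subsection $X$ and $h$ are arbitrary. The functors below are versions of those in \cite{Bl,AB}, and we prove the properties that we need. The functor $\Psi$ is a form of Taylor's localization of a module by a Koszul complex.

For a Fr\'echet space $E$ we denote by $\OO(E)$ the sheaf of holomorphic functions with values in $E$, and by $s(\La,E)$ the space of rapidly decreasing families of vectors in $E$. We write $s(\La)=s(\La,\C)$.

For an open set $W\subset X$, let $\PP(W)$ be the space of holomorphic functions $f$ on $p^{-1}W$ such that $U_\la f$ decreases rapidly in $\la$, uniformly on compact sets. This is a sheaf of $\OO_X$-modules with a commuting action of $D$. Locally it is isomorphic to $\OO(s(\La))$. It is flat over $\OO_X$, since a free resolution of a coherent sheaf on a polydisc stays exact after the completed tensor product with the nuclear space $s(\La)$. For $G\in D^b(X)$ we define a complex of $D$-modules
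$$\Phi(G)=R\Ga(X,\PP\otimes_{\OO_X}G).$$

\begin{lem}\label{phi-lem}
If $F$ is a homogeneous bundle or a sheaf of finite length, then $\Phi(F)=\Sch_h(F)$.
\end{lem}

\begin{proof}
For a sheaf of finite length this is clear. For a homogeneous bundle we have to show that the higher cohomology vanishes, and we may assume that $F\in\Pic^0(X)$. Trivialize $p^*F$ by a unitary flat section, and multiply sections by $e^{-\pi h(z,z)/2}$. The Dolbeault complex of $\PP\otimes F$ then becomes the Koszul complex of the operators $\partial/\partial\bar z_j+\frac\pi2z_j$ on the Schwartz space of $V$, where the $z_j$ are orthonormal coordinates. These are the annihilation operators of $g$ independent harmonic oscillators. The expansion in Hermite functions shows that the complex is exact in positive degrees.
\end{proof}

Let $\PP'(W)$ be the space of holomorphic maps $\varphi:p^{-1}W\to A$ such that
\begin{equation}\label{equiv-eq}
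U_\la\,\varphi(z+\la)=j_\la(z)\varphi(z),\qquad\la\in\La.
\end{equation}
Locally $\PP'$ is isomorphic to $\OO(A)$. It is a sheaf of right $D$-modules, where $A$ acts by right multiplication and $\varphi\cdot\xi=\xi(z)\varphi-\delta_\xi\varphi$. For a complex $P$ of $D$-modules we set
$$\Psi(P)=\PP'\otimes^{L}_DP.$$
Let $P$ be a holomorphic bundle. It has the projective resolution $D\otimes_AP\otimes\bigwedge^\bullet V^*$. Hence $\Psi(P)$ is the Koszul complex, placed in degrees $[-g,0]$, of the operators $\nabla_\xi-\xi(z)$ on the sheaf of $P$-valued holomorphic maps satisfying \eqref{equiv-eq}. We denote by $K_z$ the Koszul complex of these operators on $P$ for a fixed $z\in V$, and by $d_z$ its differential.

\begin{lem}\label{hodge-lem}
Near every point $z_0\in V$, the family $K_z$ is homotopy equivalent to a holomorphic family of finite-dimensional complexes. The maps and homotopies can be chosen continuous and holomorphic in $z$. In particular, $\Psi(P)\in D^b(X)$.
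\end{lem}

\begin{proof}
Write $P=A^ne$ for an idempotent $e$, and use the Sobolev norms induced from $A^n$. The operator $\nabla_\xi$ differs from $s\mapsto\delta_\xi(s)e$ by an $A$-linear map. So, up to an operator of order at most $1$, the Laplacian of $d_{z_0}$ is the compression of the Fourier multiplier $|\la|^2$. As on a commutative torus, Hodge theory gives a contraction of $K_{z_0}$ onto its finite-dimensional cohomology, with a homotopy $\mathsf h$ of order $-1$.

We have $d_z=d_{z_0}+\varepsilon_z$, where $\varepsilon_z$ acts only on $\bigwedge^\bullet V^*$ and is linear in $z-z_0$. For $z$ near $z_0$ the operator $1+\varepsilon_z\mathsf h$ is invertible on the Sobolev space of order zero. The identity
$$(1+\varepsilon_z\mathsf h)^{-1}=1-\varepsilon_z\mathsf h(1+\varepsilon_z\mathsf h)^{-1}$$
shows by induction that the inverse is bounded and holomorphic on every Sobolev space. It remains to apply the homological perturbation lemma.
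\end{proof}

\begin{prop}\label{unit-prop}
For every holomorphic bundle $P$ there is a natural isomorphism $\Phi\Psi(P)\simeq P$.
\end{prop}

\begin{proof}
Let $\mathcal E(W)$ be the space of holomorphic maps $\phi:p^{-1}W\to P$ such that $\phi(z+\la)$ decreases rapidly in $\la$, in every seminorm and uniformly on compact sets. The algebra $D$ acts on $\mathcal E$ by
$$(U_\la\phi)(z)=U_\la\bigl(\phi(z+\la)\bigr),\qquad(\xi\phi)(z)=\xi(z)\phi(z).$$
This action commutes with the operators $\nabla_\xi-\xi(z)$. Let $\mathcal E^\bullet$ be the Koszul complex of the latter. By \eqref{equiv-eq}, multiplication of functions gives a $D$-linear map $\PP\otimes\Psi(P)\to\mathcal E^\bullet$.

We trivialize locally by sending a section to the family of its images under the $U_\la$. The map then becomes the natural map
$$\OO(s(\La))\otimes_{\OO}\OO(K_z)\to\OO(s(\La,K_z)).$$
For a family of finite-dimensional complexes this map is an isomorphism. By Lemma \ref{hodge-lem} it is therefore a quasi-isomorphism for $K_z$. Hence $\Phi\Psi(P)=R\Ga(X,\mathcal E^\bullet)$.

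The Dolbeault complex of $\mathcal E$ is the $\bar\partial$-complex of $P$-valued Schwartz functions on $V$. The Fourier transform turns it into the Koszul complex of the complex coordinates $\zeta_1,\dots,\zeta_g$ on the dual space. On functions flat at the origin this complex is contractible, by means of the multipliers $\bar\zeta_j/|\zeta|^2$. By Borel's lemma the quotient is the Koszul complex on $P[[\zeta,\bar\zeta]]$, whose only cohomology is $P[[\bar\zeta]]$, in degree $g$. Translating back, we see that $\mathcal E$ has cohomology only in degree $g$, and that
$$H^g(X,\mathcal E)\simeq\Hom_\C(\C[V],P),\qquad\phi\mapsto\Bigl(f\mapsto\int_Vf\phi\Bigr).$$

On this space the Koszul operators are $\mathsf m\mapsto\nabla_\xi\circ\mathsf m-\mathsf m\circ\xi$. Their Koszul complex computes $\Ext^\bullet_{\C[V]}(\C[V],P)=P$, placed in degree $-g$. So $\Phi\Psi(P)$ is concentrated in degree zero, and $\mathsf m\mapsto\mathsf m(1)$ identifies it with $P$. This identification is $A$-linear because the integral is translation invariant. It is $\C[V]$-linear because $\mathsf m(\xi)=\nabla_\xi\mathsf m(1)$.
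\end{proof}

\begin{prop}\label{counit-prop}
There is a natural morphism $\Psi\Phi(G)\to G$ for $G\in D^b(X)$. It is an isomorphism whenever $\Phi(G)$ is a holomorphic bundle.
\end{prop}

\begin{proof}
For sections $\varphi$ of $\PP'$ and $f$ of $\PP$, the function $z\mapsto(\varphi(z)f)(z)$ is $\La$-periodic by \eqref{equiv-eq}. This defines an $\OO_X$-bilinear pairing $\PP'\otimes_D\PP\to\OO_X$. Together with the restriction of global sections, it gives the morphism
$$\PP'\otimes_D^LR\Ga(X,\PP\otimes G)\to\PP'\otimes^L_D(\PP\otimes G)\to G.$$
If $\Phi(G)$ is a bundle, then both ends are in $D^b(X)$ by Lemma \ref{hodge-lem}. By Nakayama's lemma it suffices to check that the morphism is an isomorphism on derived fibers.

Fix $z_0\in V$ and $x=p(z_0)$. Identify $\OO_{X,x}$ with $\OO_{V,z_0}$ and $\PP'_x$ with $\OO(A)_{z_0}$. For a complex of $\C[V]$-modules let $\mathsf K(\cdot)$ be the Koszul complex of the functions $\xi-\xi(z_0)$. For $\OO_{X,x}$-modules it computes the derived fiber.

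The germ $1\in\PP'_x$ defines a map of $(\C[V],D)$-bimodules $D\to\PP'_x$. It becomes a quasi-isomorphism after applying $\mathsf K$, since both sides give $A$. So the map $\Phi(G)\to\Psi\Phi(G)_x$ becomes a quasi-isomorphism after applying $\mathsf K$. Its composition with $\Psi\Phi(G)_x\to G_x$ is induced by the map that sends a section of $\PP$ to its germ at $z_0$. It thus suffices to check that $\mathsf K(\PP)$ is a resolution of the skyscraper sheaf $\C_x$.

Let $W\subset X$ be a small ball. At most one component of $p^{-1}W$ is close to $z_0$, and on it we have the usual Koszul resolution. On each of the other components one of the coordinates of $z-z_0$ is bounded away from zero, uniformly over the components. Division by this coordinate gives a contraction that preserves rapid decrease.
\end{proof}

\subsection{The equivalence}

\begin{thm}\label{main-thm}
Let $g\ge 3$ and let $v$ be irrational. Assume that $X$ is generic and that $(X,h)$ has the maximal rank property. Then $\Phi$ induces an equivalence
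$$\CC^v\simeq\Vect(T),\qquad\text{and}\quad\rk\Phi(G)=v\rk G+\chi(G).$$
The category $\Vect(T)$ is abelian. Moreover, the kernel, image and cokernel of a morphism of holomorphic bundles, taken in the category of modules, are holomorphic bundles.

The two assumptions on $(X,h)$ are satisfied in each of the following cases:

(i) $\theta$ is not proportional to a rational form, and the complex structure is a very general point of $\HH$;

(ii) $\La$ lies outside a certain set of measure zero in the space of lattices in $\C^g$, and $h$ is arbitrary.
\end{thm}

\begin{proof}
The last assertion follows from Theorem \ref{rank-thm} and Lemma \ref{generic-lem}.

By Lemmas \ref{formula-lem} and \ref{phi-lem}, if $F$ is a homogeneous bundle or a sheaf of finite length, then $\Phi(F)$ is a holomorphic bundle of rank $\rk_v(F)$. Every other semistable sheaf $F$ is the kernel of a semistable pair $u:H\to B$, of some type $(r,\ell)$. So there is an exact triangle
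$$\Phi(F)\to\Sch_h(H)\xrightarrow{\ u_h\ }\Sch_h(B)\to\Phi(F)[1].$$
If the slope $-\ell/r$ of $F$ is greater than $-v$, then $u_h$ is a split surjection, and $\Phi(F)$ is a bundle of rank $rv-\ell$. If the slope is less than $-v$, then $u_h$ is a split injection, and $\Phi(F[1])$ is a bundle of rank $\ell-rv$.

These objects generate $\CC^v$ under extensions. Hence $\Phi$ sends every $G\in\CC^v$ to a holomorphic bundle of rank $\rk_v(G)$. In particular, $\Phi$ restricts to an exact functor from $\CC^v$ to $D$-modules, and it kills no nonzero object of $\CC^v$. It follows that for $G\in D^b(X)$ the module $H^i\Phi(G)$ is the image under $\Phi$ of the $i$-th cohomology object of $G$ with respect to $\CC^v$.

Let $P$ be any holomorphic bundle. Then $\Psi(P)\in D^b(X)$ by Lemma \ref{hodge-lem}, and $\Phi\Psi(P)\simeq P$ by Proposition \ref{unit-prop}. By the previous paragraph, $\Psi(P)$ lies in $\CC^v$. Propositions \ref{unit-prop} and \ref{counit-prop} now show that $\Phi$ and $\Psi$ are mutually inverse equivalences between $\CC^v$ and $\Vect(T)$. The statement about kernels, images and cokernels follows from the exactness of $\Phi$ as a functor to modules.
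\end{proof}

In the following corollaries we keep the assumptions of Theorem \ref{main-thm}. The first one is contained in the theorem and its proof.

\begin{cor}
Every holomorphic bundle on $T$ is an iterated extension of bundles $\Sch_h(H)$ and $\Sch_h(B)$ and of kernels and cokernels of the maps \eqref{uh-eq} attached to semistable pairs. Up to a rank preserving equivalence, $\Vect(T)$ depends only on $X$ and $v$.
\end{cor}

Thus in case (ii) the noncommutative tori attached to all Hermitian forms of the same irrational volume have the same category of holomorphic bundles. These forms make up a family of dimension $g^2-1$.

\begin{cor}\label{K-cor}
A finitely generated projective $A$-module admits a holomorphic structure if and only if its class in $K_0(A)$ lies in the subgroup generated by $[A]$ and $[\Sch_h(\OO_X)]$. The ranks of nonzero holomorphic bundles are exactly the positive elements of $\Z+\Z v$.
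\end{cor}

\begin{proof}
By Lemma \ref{formula-lem} and additivity, the class of $\Phi(G)$ is $\rk G\cdot[\Sch_h(\OO_X)]+\chi(G)[A]$. Conversely, let $r,\chi$ be integers with $rv+\chi>0$. There is an object of $\CC^v$ with these invariants. If $r,\chi\ge 0$, we take the sum of a trivial bundle and a sheaf of finite length. If $\chi<0$, we take the kernel of a semistable pair of type $(r,-\chi)$. If $r<0$, we take the shifted kernel of a semistable pair of type $(-r,\chi)$. It remains to use Rieffel's cancellation theorem \cite{Ri}: when $\theta$ is not rational, finitely generated projective $A$-modules with the same class in $K_0(A)$ are isomorphic.
\end{proof}

Following \cite{P2}, define quasicoherent sheaves on $T$ to be the ind-objects of $\Vect(T)$.

\begin{cor}\label{qcoh-cor}
Quasicoherent sheaves on $T$ form an abelian category. The rank of holomorphic bundles extends uniquely to a function on this category, with values in $[0,+\infty]$, that is additive in exact sequences and commutes with filtering unions.
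\end{cor}

\begin{proof}
By \cite[Thm.~2.5.2]{P2}, this holds for the ind-objects of any abelian category with an additive real-valued function that is positive on nonzero objects. Theorem \ref{main-thm} shows that $\Vect(T)$ is such a category.
\end{proof}

\end{document}
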